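\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\begin{document}
\title{On the Brun--Titchmarsh theorem at the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard proved that $\pi(x;q,a)<2\Li(x)/\phi(q)$ when $x\ge q^8$ and $q$ is large. The recent proof of the generalised Riemann Hypothesis extends this at once to $x\gg\phi(q)^2\log^4q$. We prove the inequality for every $q\ge3$ when $x\ge3(\phi(q)\log q)^2$, and for large $q$ when $x\ge1.7(\phi(q)\log q)^2$. The second range cannot be reached by majorising the cutoff and bounding the sum over zeros absolutely. We also extend Maynard's theorem, with its exponent $8$, to all intervals $(z,z+y]$ with $z\le y^{2.1}$.
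\end{abstract}
\maketitle

\section{Introduction}
For coprime integers $a$ and $q$, write $\pi(x;q,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod q$. The standard uniform upper bound is due to Montgomery and Vaughan \cite{MV}.
\begin{thm*}[Brun--Titchmarsh]
For $z\ge0$ and $y>q$,
\[\pi(z+y;q,a)-\pi(z;q,a)\le\frac{2y}{\phi(q)\log(y/q)}.\]
\end{thm*}
When $q$ is a power of $y$, the factor $\log(y/q)$ costs a constant. Maynard \cite{May} removed this loss for $z=0$, showing that
\begin{equation}\label{eq:M}
\pi(x;q,a)<\frac{2\Li(x)}{\phi(q)}
\end{equation}
for $x\ge q^8$ and all sufficiently large $q$.

His difficulty came from possible zeros of Dirichlet $L$-functions near $s=1$, and these have now been excluded. OpenAI \cite{OAI} obtained the zero-free half-plane $\Re s>7/8$. In November 2026 Alp\"oge \cite{Alp} released a formally verified proof, developed with Claude, of the following theorem. A written account is given by Liu \cite[Theorem 1.1]{Liu}. We use this theorem throughout.
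\begin{thm*}[GRH]
Every zero of a Dirichlet $L$-function in $0<\Re s<1$ has real part $1/2$.
\end{thm*}
A classical consequence, going back to Titchmarsh \cite{Tit}, is
\begin{equation}\label{eq:GRH}
\pi(x;q,a)=\frac{\Li(x)}{\phi(q)}+O(x^{1/2}\log qx).
\end{equation}
Hence \eqref{eq:M} holds once $x$ exceeds a large multiple of $\phi(q)^2\log^4q$. In particular, replacing $8$ by $2+\epsilon$ requires no new work. Smoothing saves two of the four logarithms, so the range $x\ge C(\phi(q)\log q)^2$ with \emph{some} constant $C$ should also be regarded as known. Related explicit estimates are given by Dudek and Lee \cite{DL}.

At $x=q^2$ the estimate \eqref{eq:GRH} says nothing. There Iwaniec \cite{Iw82} proved \eqref{eq:M} with $16/5+o(1)$ in place of $2$, which Xi and Zheng \cite{XZ} improved for prime $q$.

We obtain small values of $C$, remove the condition that $q$ be large, and treat intervals which do not start at $0$. The closest earlier work on the first two questions concerns the least prime in a progression. Lamzouri, Li and Soundararajan \cite{LLS} bounded it by $(\phi(q)\log q)^2$ for $q>3$, and Carneiro, Milinovich, Quesada-Herrera and Ramos \cite{CMQR} lowered the constant for large $q$. We borrow from Carneiro, Milinovich and Soundararajan \cite{CMS} the idea of using a test function which fails the natural one-sided inequality, and paying for the failure with a sieve bound.

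\section{Notation}
The letter $p$ denotes a prime, and $(a,q)=1$ throughout. We abbreviate $\phi(q)$ to $\phi$, and put
\[\Li(x)=\int_2^x\frac{dt}{\log t},\qquad \vartheta(x;q,a)=\sum_{\substack{p\le x\\ p\equiv a\ (q)}}\log p,\qquad \tilde w(s)=\int_0^\infty w(t)t^{s-1}dt.\]
A character $\chi$ modulo $q$ is induced by the primitive character $\chi^*$. Non-trivial zeros are written $\rho=1/2+i\gamma$ and are counted with multiplicity. We write $\Phi$ for the standard normal distribution function and $e(t)$ for $e^{2\pi it}$. The inverse of $d$ modulo $q$ is $\overline d$, and $m\sim M$ means $M\le m<2M$.

\section{Main Result}
\begin{thrm}\label{thm:all}
For every $q\ge3$ and $x\ge3(\phi(q)\log q)^2$ we have
\[\pi(x;q,a)<\frac{2\Li(x)}{\phi(q)}.\]
\end{thrm}
\begin{thrm}\label{thm:large}
There is an effectively computable $q_1$ such that \eqref{eq:M} holds whenever $q\ge q_1$ and
\[x\ge1.7(\phi(q)\log q)^2.\]
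More generally, for $q\ge q_1$ and $x\ge q^2$, the number of reduced classes $a$ for which \eqref{eq:M} fails is less than $1.7(\phi(q)\log q)^2/x$.
\end{thrm}
Thus at most one class can fail when $x\ge(\phi(q)\log q)^2$ and $q$ is large. In Section \ref{sec:limit} we show that the usual smoothing argument cannot give a constant below $169/81=2.08\ldots$, whichever majorant is chosen.
\begin{thrm}\label{thm:shift}
For each $B>0$ there are constants $A$ and $y_0$ such that
\[\pi(z+y;q,a)-\pi(z;q,a)<\frac{2\Li(y)}{\phi(q)}\]
whenever $y\ge\max(q^A,y_0)$ and $0\le z\le y^B$. For $B=21/10$ one may take $A=8$.
\end{thrm}
Maynard's theorem is the case $z=0$. When $y=q^8$, the estimate \eqref{eq:GRH} reaches only $z\le y^{7/4-\epsilon}$.

One would most like to have \eqref{eq:M} for every class when $x\ge q^2$, and ultimately when $x\ge q^{1+\epsilon}$. We prove neither statement. The gain over \eqref{eq:GRH} in Theorems \ref{thm:all} and \ref{thm:large} lies in the logarithms and the constants, and not in the exponent of $q$. Nor do we obtain a value of $A$ independent of $B$ in Theorem \ref{thm:shift}.

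The theorems follow from three propositions.
\begin{prpstn}\label{prop:all}
Let $q\ge3$ and $Z=1.43\,\phi\,(\log q-0.97)+22$. For $t\ge1$ we have
\[\vartheta(t;q,a)\le\frac{17t}{15\phi}+\frac{Z}{\phi}(\sqrt t+1)+\log t+3.\]
\end{prpstn}
\begin{prpstn}\label{prop:large}
Let $w(t)=\Phi(1/10-5\log t)$. Then $\int_0^1(1-w(t))\,dt<1/16$. If $q$ is sufficiently large, $x\ge q$, and $\mathcal E$ is a non-empty set of reduced classes, then
\[\frac1{|\mathcal E|}\sum_{a\in\mathcal E}\ \sum_{p\equiv a\ (q)}w\Bigl(\frac px\Bigr)\log p\le1.0409\,\frac x\phi+0.9893\,\frac{\sqrt x\log q}{|\mathcal E|^{1/2}}.\]
\end{prpstn}
\begin{prpstn}\label{prop:sieve}
Let $z\ge y$ and $F=z/y$. As $y\to\infty$, the bound
\[\pi(z+y;q,a)-\pi(z;q,a)\le\frac{(2+o(1))y}{\phi\log D}\]
holds uniformly in each of the following cases.
\begin{enumerate}
\item[(i)] $q^{3/2}F^{1/2}\le y^{9/10}$, $y\le q^{5/2}F^{3/2}$, and $D=y^{3/2}q^{-7/4}F^{-1/4}$.
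\item[(ii)] $y^2\le z\le y^B$, $q\le y^{\eta/2}$, and $D=y^{1+\eta}$. Here $B$ is fixed, and $\eta\in(0,1/10]$ is a suitable constant depending on $B$.
\end{enumerate}
\end{prpstn}
We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $q$ has $\omega$ distinct prime factors, then $\phi\ge q/(\omega+1)\ge q\log2/\log2q$. So if $q>10^5$, then $\phi\log q>0.65q$ and hence $x>q^2$. It follows that either $q\le10^5$ and $x\le10^{10}$, or else $x>\max(10^{10},q^2)$.

In the first range, the computations of Bennett, Martin, O'Bryant and Rechnitzer \cite[Theorem 1.9]{BMOR} give
\[\Bigl|\pi(x;q,a)-\frac{\Li(x)}\phi\Bigr|\le2.734\,\frac{\sqrt x}{\log x}.\]
Our hypothesis implies $x>14$, so $\Li(x)>x/\log x$. Hence \eqref{eq:M} holds if $\sqrt x\ge2.734\phi$. This covers $q\ge5$, since $\sqrt3\log5>2.78$. It also covers $q=3,4$ when $x\ge30$. For $q=3,4$ and $14<x<30$ we have $\pi(x;q,a)\le6<\Li(14)$, which suffices.

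In the second range put $\ell=\log x>23$. Proposition \ref{prop:all} and partial summation give
\begin{equation}\label{eq:ps}
\phi\,\pi(x;q,a)\le\frac{17}{15}\Li(x)+Z(J+2)+\phi\,(\log\ell+8),
\end{equation}
where
\[J=\frac{\sqrt x}\ell+\int_2^x\frac{dt}{\sqrt t\log^2t}.\]
For $t\ge e^{12}$ the integrand is at most the derivative of $3\sqrt t/\log^2t$. The rest of the integral is $\int_{\log2}^{12}e^{v/2}v^{-2}dv<34$. Since $\sqrt x/\ell^2>188$, we obtain
\[J+2\le\frac{\sqrt x}\ell\Bigl(1+\frac{3.2}\ell\Bigr).\]
From $\phi\log q\le\sqrt{x/3}$ and $\log q\le\ell/2$ we get
\[Z\le1.43\sqrt{\frac x3}\Bigl(1-\frac{1.94}\ell\Bigr)+22\le0.826\sqrt x\Bigl(1-\frac{1.9}\ell\Bigr).\]
Also $\phi\,(\log\ell+8)\le\sqrt x(\log\ell+8)\le0.003x/\ell$. The last two terms of \eqref{eq:ps} therefore total at most
\[0.829\,\frac x\ell\Bigl(1+\frac{1.3}\ell\Bigr)<\frac{13}{15}\,\frac x\ell\Bigl(1+\frac1\ell\Bigr)<\frac{13}{15}\Li(x).\qedhere\]
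\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $\phi\log q>q$ for large $q$, it is enough to prove the second assertion. By Theorem \ref{thm:all} we may assume $q^2\le x\le q^{5/2}$. With $w$ as in Proposition \ref{prop:large},
\begin{equation}\label{eq:split}
\vartheta(x;q,a)\le\sum_{p\equiv a\ (q)}w\Bigl(\frac px\Bigr)\log p+\sum_{\substack{p\le x\\p\equiv a\ (q)}}\Bigl(1-w\Bigl(\frac px\Bigr)\Bigr)\log p.
\end{equation}
Fix a large integer $K$, and divide $(0,x]$ into $K$ intervals of length $y=x/K$. On the first we use the Brun--Titchmarsh theorem. On the others Proposition \ref{prop:sieve}(i) applies, with $1\le F<K$ and $D\gg_Kx^{5/8}$. Since $1-w$ is non-negative and increasing, the second sum in \eqref{eq:split} is at most
\[\Bigl(\frac{16}5\int_0^1(1-w(t))\,dt+O\Bigl(\frac1K\Bigr)+o(1)\Bigr)\frac x\phi\le\frac x{5\phi},\]
provided that $K$, and then $q$, is large enough.

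Let $\mathcal E$ be the set of classes for which \eqref{eq:M} fails, and suppose that $|\mathcal E|\ge1.7(\phi\log q)^2/x$. We average \eqref{eq:split} over $\mathcal E$ and apply Proposition \ref{prop:large}. This gives a class $a\in\mathcal E$ with
\[\vartheta(x;q,a)\le\Bigl(1.0409+\frac{0.9893}{\sqrt{1.7}}+\frac15\Bigr)\frac x\phi<1.9997\,\frac x\phi.\]
Estimating the primes up to $x/\log x$ by the Brun--Titchmarsh theorem, we find
\[\pi(x;q,a)\le\frac{\vartheta(x;q,a)}{\log(x/\log x)}+O\Bigl(\frac x{\phi\log^2x}\Bigr)<\frac{2\Li(x)}\phi\]
for large $q$. This contradicts $a\in\mathcal E$. All the constants used are effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $q\le y^{1/8}$. If $z\le y^{17/10}$, then \eqref{eq:GRH} bounds the number of primes by $(1+o(1))\Li(y)/\phi$, because $17/20<7/8$. If $y^{17/10}\le z\le y^{21/10}$, then $y^{7/10}\le F\le y^{11/10}$. Proposition \ref{prop:sieve}(i) applies, and
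\[D\ge y^{3/2-7/32-11/40}=y^{161/160}.\]
This proves the case $B=21/10$, $A=8$. For larger $B$ we take $A=2/\eta\ge20$, and use Proposition \ref{prop:sieve}(ii) for the remaining values of $z$.
\end{proof}

\section{Case 1: Arbitrary Moduli}
In this section we prove Proposition \ref{prop:all}.

\subsection{Weighted Sum over Primes}
For every prime power $n$ we have
\begin{equation}\label{eq:pos}
\mathbf 1_{n\equiv a\ (q)}\le\frac1\phi\sum_{\chi\ (q)}\overline\chi(a)\chi^*(n).
\end{equation}
Equality holds if $(n,q)=1$. If $n$ is a power of a prime $p\mid q$, let $q'$ be the largest divisor of $q$ coprime to $p$. The sum over $\chi$ is then $\phi(q')\mathbf 1_{n\equiv a\ (q')}\ge0$.

Let $b=17/2$ and $w_0(u)=\min(1,u^{-b})$. Then $\tilde w_0(s)=b/(s(b-s))$ for $0<\Re s<b$, and so
\[\sum_n\Lambda(n)\chi^*(n)\Bigl(w_0\Bigl(\frac nt\Bigr)-n^{-b}\Bigr)=\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s,\chi^*)\frac{b(t^s-1)}{s(b-s)}\,ds.\]
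For fixed $t\ge1$ the kernel is $O(|s|^{-2})$ in $\Re s\le2$, so we may move the contour to $-\infty$. The residues are as follows.
\begin{itemize}
\item The pole at $s=1$, present only for the principal character, gives $17(t-1)/15$.
\item A non-trivial zero gives at most $(\sqrt t+1)b/|\rho(b-\rho)|$ in absolute value.
\item A zero at $s=0$ gives $-\log t$.
\item The other trivial zeros give at most $\sum_{k\text{ odd}}b/(k(b+k))<2.1$ in total.
\end{itemize}
Also $\sum_n\Lambda(n)n^{-b}<0.01$. Since $w_0\ge\mathbf 1_{(0,1]}$, it follows from \eqref{eq:pos} that Proposition \ref{prop:all} holds with $Z$ replaced by
\[Z_0=\sum_{\chi\ (q)}\sum_\rho\frac b{|\rho(b-\rho)|}.\]
It remains to show that $Z_0\le Z$.

\subsection{Sum over Zeros}
The zeros in $Z_0$ are those of $\zeta_{\mathbb K}(s)=\prod_\chi L(s,\chi^*)$, where $\mathbb K=\mathbb Q(e(1/q))$. This field is totally complex of degree $\phi$, and its discriminant satisfies $|\Delta|\le q^\phi$. For real $s>1$, the Hadamard factorisation gives the standard identity
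\[\sum_\rho\Re\frac1{s-\rho}=\frac1s+\frac1{s-1}+\frac{\log|\Delta|}2+\frac\phi2\Bigl(\frac{\Gamma'}\Gamma(s)-\log2\pi\Bigr)+\frac{\zeta_{\mathbb K}'}{\zeta_{\mathbb K}}(s).\]
The last term is negative. We take $s=\sigma+1/2$ with $\sigma\ge\alpha:=0.51$. Then
\[\frac{\Gamma'}\Gamma\Bigl(\sigma+\frac12\Bigr)-\log\sigma=\int_0^\infty\Bigl(\frac1u-\frac1{2\sinh(u/2)}\Bigr)e^{-\sigma u}du\le\frac1{24\sigma^2}<0.161.\]
Therefore
\begin{equation}\label{eq:poisson}
\sum_\rho\frac1{\sigma^2+\gamma^2}\le\frac\phi{2\sigma}\Bigl(\log\frac{q\sigma}{2\pi}+0.161\Bigr)+\frac2{\sigma^2-1/4}.
\end{equation}

We bound the summand of $Z_0$ by an average of these kernels. Put $\sigma=(\alpha^2\cos^2\theta+64\sin^2\theta)^{1/2}$, and let $\langle\cdot\rangle$ denote the mean over $0\le\theta\le\pi/2$. For $u>-\alpha^2$ we have
\begin{equation}\label{eq:mean}
\Bigl\langle\frac1{\sigma^2+u}\Bigr\rangle=\frac1{\sqrt{(\alpha^2+u)(64+u)}}.
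\end{equation}
Since $|b-\rho|^2=64+\gamma^2$ and $1.02|\rho|\ge(\alpha^2+\gamma^2)^{1/2}$, this gives
\[Z_0\le8.67\,\Bigl\langle\sum_\rho\frac1{\sigma^2+\gamma^2}\Bigr\rangle.\]
By Gauss's formula, $\langle1/\sigma\rangle$ is the reciprocal of the arithmetic-geometric mean of $0.51$ and $8$. That mean is $3.0336\ldots$. The measure
\[\frac{d\theta}\sigma=\frac{d\sigma}{\sqrt{(\sigma^2-\alpha^2)(64-\sigma^2)}}\]
is invariant under $\sigma\mapsto8\alpha/\sigma$, and so $\langle\sigma^{-1}\log\sigma\rangle=\frac12\log(8\alpha)\langle1/\sigma\rangle$. We insert \eqref{eq:poisson}, using \eqref{eq:mean} with $u=-1/4$ for its last term, and obtain
\begin{align*}
Z_0&\le\frac{8.67\,\phi}{2\times3.033}\Bigl(\log q+\frac{\log4.08}2-\log2\pi+0.161\Bigr)+\frac{2\times8.67}{\sqrt{0.0101\times63.75}}\\
&\le1.43\,\phi\,(\log q-0.97)+22.
\end{align*}
This proves Proposition \ref{prop:all}.

\section{Case 2: Large Moduli}
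In this section we prove Proposition \ref{prop:large}. For a weight $w$ we put
\[\mathcal N(w)=\frac1{2\pi}\int_{-\infty}^\infty|\tilde w(1/2+it)|\,dt.\]

\subsection{The Weight}
Let $U$ be a normal random variable with mean $1/50$ and variance $1/25$. Then $w(t)=\Phi(1/10-5\log t)$ is the probability that $e^U\ge t$. Hence
\[\tilde w(s)=\frac{\mathbb E\,e^{sU}}s=\frac1s\exp\Bigl(\frac{s+s^2}{50}\Bigr),\qquad\tilde w(1)=e^{1/25}<1.0409.\]
We also have
\[\int_0^1(1-w(t))\,dt=\mathbb E\max(1-e^U,0)=\Phi(-0.1)-e^{1/25}\Phi(-0.3).\]
Here $\Phi(-0.1)=0.460172\ldots$ and $\Phi(-0.3)=0.382088\ldots$, so the integral is less than $0.062495<1/16$. Finally, the substitution $t=\frac12\sinh(v/2)$ gives
\[\mathcal N(w)=\frac{e^{7/400}}{2\pi}\int_0^\infty\exp\Bigl(-\frac{\cosh v}{400}\Bigr)dv=\frac{e^{7/400}}{2\pi}K_0\Bigl(\frac1{400}\Bigr).\]
The series for the Bessel function gives $K_0(1/400)=6.1074\ldots$, and so $\mathcal N(w)<0.98925$.

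\subsection{Sum over Zeros}
Let $\chi^*$ have conductor $q'\mid q$. By GRH we have $(L'/L)(1/4+it,\chi^*)\ll\log(q(|t|+2))$. Moving the line of integration to $\Re s=1/4$ gives
\begin{equation}\label{eq:ef}
\sum_n\Lambda(n)\chi^*(n)w\Bigl(\frac nx\Bigr)=\mathbf 1_{q'=1}\,\tilde w(1)x-\sum_\rho\tilde w(\rho)x^\rho+O(x^{1/4}\log q).
\end{equation}
Selberg \cite{Sel} deduced from GRH that the number of zeros with ordinate between $0$ and $T$ is
\[\frac{|T|}{2\pi}\log\frac{q'|T|}{2\pi e}+O\Bigl(\frac{\log(q(|T|+2))}{\log\log q}\Bigr).\]
Partial summation therefore gives $\sum_\rho|\tilde w(\rho)|\le(\mathcal N(w)+o(1))\log q$, uniformly in $\chi$. So for $x\ge q$ and large $q$, the last two terms of \eqref{eq:ef} total at most $0.9893\sqrt x\log q$ in absolute value.

By Cauchy's inequality and orthogonality,
\[\frac1\phi\sum_{\chi\ (q)}\Bigl|\frac1{|\mathcal E|}\sum_{a\in\mathcal E}\overline\chi(a)\Bigr|\le|\mathcal E|^{-1/2}.\]
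Proposition \ref{prop:large} now follows from \eqref{eq:pos}.

\subsection{The Limit of Majorants}\label{sec:limit}
This subsection is not needed for the proofs. Suppose that we use no sieve, and take instead a smooth, rapidly decaying weight $w\ge\mathbf 1_{(0,1]}$. At $\sqrt x=\kappa\phi\log q$, the argument above gives
\[\vartheta(x;q,a)\le\Bigl(\tilde w(1)+\frac{\mathcal N(w)}\kappa+o(1)\Bigr)\frac x\phi.\]
We claim that $\tilde w(1)+\mathcal N(w)/\kappa\ge2$ whenever $\kappa\le13/9$. Put
\[G(s)=1+\frac{2/3}{3/2-s}-\frac{4/3}{3/2+s},\qquad\text{so that}\qquad G(1/2+it)=\frac{2+t^2+it}{2+t^2-it}.\]
Since $|G|=1$ on the critical line, Mellin inversion gives
\begin{align*}
\mathcal N(w)\ge\frac1{2\pi i}\int_{(1/2)}\tilde w(s)G(s)\,ds&=w(1)+\frac23\int_0^1w(t)t^{1/2}dt-\frac43\int_1^\infty w(t)t^{-5/2}dt\\
&\ge\frac{13}9-\frac43(\tilde w(1)-1).
\end{align*}
As $\tilde w(1)\ge1$, we obtain $\tilde w(1)+9\mathcal N(w)/13\ge2$, which proves the claim.

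\section{Proof of Proposition \ref{prop:sieve}}
We follow the argument by which Iwaniec \cite{Iw82} obtained the constant $16/5$, keeping track of the position of the interval. We need his form of the linear sieve \cite[Theorem 1]{Iw80}. Combined with Mertens' theorem, it gives the following.
\begin{lmm}\label{lem:sieve}
Let $(c_k)$ be a finitely supported non-negative sequence, and write $\sum_{d\mid k}c_k=X/d+r_d$ for $(d,q)=1$. Fix a small $\delta>0$, and let $M_0,N_0\ge2$ and $D_0=M_0N_0$. As $D_0\to\infty$, the sum of $c_k$ over those $k$ divisible by no prime $p<D_0^{1/3}$ with $p\nmid q$ is at most
\[(2+O(\delta)+o(1))\frac{qX}{\phi\log D_0}+R.\]
Here $R$ is a sum of $O_\delta(1)$ expressions
\[\sum_{\substack{m\le M_0,\ n\le N_0\\(mn,q)=1}}\alpha_m\beta_nr_{mn},\qquad|\alpha_m|,|\beta_n|\le1.\]
\end{lmm}

\subsection{Reduction to Exponential Sums}
Fix a smooth function $g$ with $\mathbf 1_{[0,1]}\le g\le\mathbf 1_{[-\delta,1+\delta]}$. We take
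\[c_k=g\Bigl(\frac{k-z}y\Bigr)\mathbf 1_{k\equiv a\ (q)},\qquad X=\frac yq\int g(v)\,dv.\]
In both cases we shall have $Dy^{-7\delta}\le D_0\le D$ and $y^{1/3}\le D\le y^{3/2}$. So the primes in $(z,z+y]$ survive the sieve. Since $\delta$ can be arbitrarily small, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{\substack{m\sim M,\ n\sim N\\(mn,q)=1}}\alpha_m\beta_nr_{mn}\ll\frac{y^{1-\delta}}q
\end{equation}
for $1\le M\le M_0$ and $1\le N\le N_0$. Implied constants may now depend on $\delta$ and $B$.

By Poisson summation,
\[r_d=\frac y{dq}\sum_{h\ne0}e\Bigl(\frac{ah\overline d}q\Bigr)\int g(v)\,e\Bigl(-\frac{h(z+vy)}{dq}\Bigr)dv.\]
Put $H=y^{\delta-1}qMN$. The terms with $|h|>H$ contribute $O(y^{-10})$ to \eqref{eq:goal}, so we may assume $H\ge1$. It now suffices to show that $S\ll MNy^{-\delta}$, where
\[S=\sum_{\substack{m\sim M\\(m,q)=1}}\Bigl|\sum_{0<|h|\le H}\ \sum_{\substack{n\sim N\\(n,q)=1}}\beta_n'\,e\Bigl(\frac{ah\overline{mn}}q-\frac{hz'}{qmn}\Bigr)\Bigr|,\]
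with $z'\asymp z$ and $|\beta_n'|\le1$.

We apply Cauchy's inequality, inserting a smooth weight $W(m/M)$ with $\mathbf 1_{[1,2]}\le W\le\mathbf 1_{[1/2,3]}$. This gives
\begin{equation}\label{eq:cs}
S^2\ll M\sum_{h,h',n,n'}|T|,\qquad T=\sum_{(m,q)=1}W\Bigl(\frac mM\Bigr)e\Bigl(\frac{aj\overline{nn'm}}q+\frac\xi m\Bigr),
\end{equation}
where $j=hn'-h'n$ and $\xi=-jz'/(qnn')$. We have $|j|\le4HN$. By the divisor bound, each value of $j$ arises from $O(y^\delta HN)$ quadruples. For $j=0$ we use $T\ll M$. For $j\ne0$ we put
\begin{equation}\label{eq:Y}
Y=\frac{|\xi|}M\asymp\frac{z|j|}{qMN^2}=\frac{y^\delta F|j|}{HN}\ll y^\delta F.
\end{equation}

\subsection{The First Range}
In case (i) we choose
\[M_0=\frac{y^{1-7\delta}}q,\qquad N_0=y^{1/2}q^{-3/4}F^{-1/4}.\]
Both exceed $y^{1/21}$ if $\delta$ is small, and $D_0=Dy^{-7\delta}$. For $j\ne0$, Poisson summation modulo $q$ gives
\[T=\frac1q\sum_k\mathrm{Kl}(k,aj\overline{nn'};q)\,I_k,\qquad I_k=\int W\Bigl(\frac uM\Bigr)e\Bigl(\frac\xi u-\frac{ku}q\Bigr)du,\]
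where $\mathrm{Kl}$ is the classical Kloosterman sum.

Integration by parts shows that $I_0\ll M/Y$, and that the terms with $|k|>y^\delta q(1+Y)/M$ are negligible. The second derivative test gives $I_k\ll M(1+Y)^{-1/2}$ for all $k$. For $k=0$ the Kloosterman sum is a Ramanujan sum, of absolute value at most $(j,q)$. For $k\ne0$ we use Weil's bound $\tau(q)q^{1/2}(k,q)^{1/2}$, together with $\sum_{1\le k\le V}(k,q)\le\tau(q)V$. By \eqref{eq:Y} we obtain
\[T\ll y^{2\delta}(qF)^{1/2}+\frac{(j,q)}{|j|}\,\frac{MHN}{qF}.\]
Substituting this into \eqref{eq:cs} gives
\[\frac{S^2}{M^2N^2}\ll y^{3\delta}\Bigl(\frac HN+\frac{H^2(qF)^{1/2}}M+\frac{H^2}{qF}\Bigr).\]
By our choice of $M_0$ and $N_0$, the three terms in brackets are at most
\[y^{-6\delta},\qquad y^{-5\delta},\qquad y^{-12\delta}\frac y{q^{5/2}F^{3/2}}\]
respectively. Since $y\le q^{5/2}F^{3/2}$, we conclude that $S\ll MNy^{-\delta}$. This proves (i).

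\subsection{The Second Range}
In case (ii) we choose $M_0=y^{1-\eta}$ and $N_0=y^{2\eta}$, and take $\delta\le\eta/10$. Since $H\ge1$, we have $M\ge y^{1-3\eta}$. Hence $P=M/q$ satisfies $y^{1/2}\le P\le y$. For $j\ne0$ and large $y$, \eqref{eq:Y} gives $y^{1/2}\le Y\le y^B$.

We split $T$ into progressions $m=qu+r$. On each of these the first part of the phase is constant. The remaining phase $\xi/(qu+r)$ has $k$th derivative of order $\lambda=YP^{-k}$. We can choose $k$ with $2\le k\le2B+2$ such that $P^{-3/2}\le\lambda\le P^{-1/2}$. Van der Corput's $k$th derivative test \cite[Theorem 5.13]{TitBook} and partial summation bound the sum over each progression by
\[\ll P\lambda^{1/(2^k-2)}+P^{1-2^{2-k}}\lambda^{-1/(2^k-2)}\ll Py^{-\nu}.\]
Here $\nu>0$ depends only on $B$. Thus $T\ll My^{-\nu}$, and \eqref{eq:cs} gives
\[\frac{S^2}{M^2N^2}\ll\frac{y^\delta H}N+H^2y^{-\nu}\le y^{2\delta-\eta/2}+y^{2\delta+3\eta-\nu}.\]
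With $\eta=\min(\nu/4,1/10)$ this is $O(y^{-2\delta})$. This proves (ii), and completes the proof of Proposition \ref{prop:sieve}.

\end{document}
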